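\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}
\newcommand{\BC}{\mathbb C}\newcommand{\BZ}{\mathbb Z}\newcommand{\BN}{\mathbb N}
\newcommand{\BA}{\mathbb A}\newcommand{\BD}{\mathbb D}
\newcommand{\CA}{\mathcal A}\newcommand{\CalD}{\mathcal D}\newcommand{\CO}{\mathcal O}
\newcommand{\ft}{\mathfrak t}\newcommand{\fz}{\mathfrak z}
\newcommand{\fg}{\mathfrak g}\newcommand{\fm}{\mathfrak m}
\newcommand{\bN}{\mathbf N}\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}\newcommand{\by}{\mathbf y}
\newcommand{\sA}{\mathsf A}\newcommand{\sT}{\mathsf T}
\newcommand{\sW}{\mathsf W}\newcommand{\su}{\mathsf u}

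\begin{document}
\title[Polynomial oscillator realizations]
{Polynomial oscillator realizations of\\ rational Lax matrices and quantized Coulomb branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a truncated shifted Yangian of any finite type, or a quantized Coulomb branch of any
gauge theory of cotangent type, embeds into a polynomial Weyl algebra if and only if all its units
are scalars. In particular, every rational Lax matrix $\sT_D(z)$ of~\cite{FPT,FT} with a nonzero
coweight at a finite point becomes polynomial in the oscillators once spectator oscillators are
allowed. For one fundamental coweight, we show that classically a birational canonical
transformation alone achieves this only in the minuscule case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Summary}
Let $\sA_M$ be the Weyl algebra, generated by $M$ pairs of oscillators with nothing inverted.
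By a \emph{polynomial realization} of an algebra we mean an injective homomorphism into some $\sA_M$.
Since the units of $\sA_M$ are scalars, a non-scalar unit rules out such a realization. We prove:
\begin{itemize}
\item
For the truncated shifted Yangians $Y^\lambda_{-\mu}$ of any simple Lie algebra, with any shift and
any parameters, this is the only obstruction (Theorem~\ref{thm:yangian}). If the usual difference
operators involve $n$ pairs of oscillators, then $M\leq 15n$ suffices. As a result, a non-scalar Lax
matrix $\sT_D(z)$ has a polynomial form exactly when $\lambda\neq0$ (Corollary~\ref{cor:lax}).
\item
The quantized Coulomb branch $\CA(G,\bN)$ of any connected reductive group $G$ and any representation
$\bN$ has a polynomial realization exactly when the connected center of $G$ acts on $\bN$ with a finite
kernel (Theorem~\ref{thm:coulomb}).
\item
For a fundamental $\lambda$ and a dominant $\mu$, the classical limit of $Y^\lambda_{-\mu}$ is made
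polynomial by a \emph{birational} canonical transformation exactly when $\lambda$ is minuscule and
$-\mu=w_0\lambda$ (Theorem~\ref{thm:birational}).
\end{itemize}

\medskip\noindent
The Lax matrices $\sT_D(z)$ were constructed in~\cite{FPT} for type $A$ and in~\cite{FT} for types
$B,C,D$, starting from the difference operators of~\cite{GKLO,BFN2,NW}. They are polynomial in $z$, but
their entries contain $e^{\pm q_{i,k}}$ and $(p_{i,k}-p_{i,\ell}+m)^{-1}$. Frassek and Tsymbaliuk ask
in~\cite[\S5.3]{FT} which of them become polynomial after a canonical transformation. Our first result
answers this completely if the transformation may be algebraic and may involve additional oscillators.
The third one shows that the strict birational reading of the question has, classically, a negative
answer for all the non-minuscule $Q$-operator matrices of~\cite[Tables~1--3]{FT}.

\medskip\noindent
Polynomial Lax matrices were found in~\cite{BFLMS} for type $A$, in~\cite{F} for the end nodes of type $D$,
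and in~\cite{FT} for some divisors in types $B,C$. Costello, Gaiotto, and Yagi~\cite{CGY} attached one to each
minuscule coweight, including those of $E_6,E_7$; the underlying Darboux coordinates are described
in~\cite{KP}. Products of these give more examples. Like Conze's embeddings of quotients of enveloping
algebras~\cite{Co}, such constructions rest on an open affine space in the phase space, or in a finite cover
of it. We know of no earlier example in types $E_8,F_4,G_2$. The inverse Hamiltonian reductions
of~\cite{KPW,BN} are available more widely, but they invert some of the oscillators.

\medskip\noindent
We start instead from the Toda realization~\cite{Ko,BF} of a Coulomb branch by differential operators on
a torus, which we cover by a torus with suitable coordinates $s_1,\ldots,s_n$. These operators have poles
along $s_j=0$. We show that each pole is removed by a gauge factor, provided that a certain monomial in the other
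coordinates has a square root along that divisor. We then build a polynomial ring containing the $s_j$ and
all these square roots, to which the vector fields $\partial/\partial s_j$ extend and still commute.
Working one divisor at a time is in the spirit of~\cite[\S5]{BFN1} and~\cite{Web}.

\medskip\noindent
Our realizations use more than $n$ oscillators and are not weight-graded, so they do not by themselves
express $Q$-operators as traces; see Section~\ref{sec:further}.

\subsection{Outline of the paper}\

\noindent$\bullet$
Section~\ref{sec:toda} recalls Coulomb branches and transports their matter conditions to the Toda lattice.

\noindent$\bullet$
Section~\ref{sec:ring}, which is pure commutative algebra, constructs the polynomial ring.

\noindent$\bullet$
Section~\ref{sec:embedding} proves the general embedding theorem and applies it to Coulomb branches.

\noindent$\bullet$
Section~\ref{sec:lax} treats shifted Yangians, Lax matrices, and birational transformations.

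\noindent$\bullet$
Section~\ref{sec:further} lists what remains open.

\section{Coulomb branches and the Toda lattice}\label{sec:toda}

Let $G$ be a connected complex reductive group of rank $n$, with Cartan subalgebra $\ft$, cocharacter lattice
$\Lambda\subset\ft$, and Weyl group $W$. Let $\alpha_1,\ldots,\alpha_l\in\ft^*$ be the simple roots and
$\beta_1,\ldots,\beta_l\in\Lambda$ the simple coroots. Set $Q^+=\sum_j\BN\beta_j$, $\fz=\ft^W$, and
$P=\BC[\ft]^W$. A \emph{weight} is a linear form on $\ft$ which is integral on $\Lambda$.

\subsection{Difference operators}
Let $\CO$ be the localization of $\BC[\ft]$ at all $\alpha+k$, with $\alpha$ a root and $k\in\BZ$.
Consider the algebra
\[
  \BD=\bigoplus_{\nu\in\Lambda}u^\nu\CO\,,\qquad u^\nu u^{\nu'}=u^{\nu+\nu'}\,,\qquad
  f(w)\,u^\nu=u^\nu f(w+\nu)\,.
\]
We write its elements as $x=\sum_\nu u^\nu x_\nu$. We also need the algebra $\CalD$ of differential operators
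on the torus $\operatorname{Spec}\BC[\Lambda]$. It is generated by the characters $e^\nu$ and the invariant
vector fields $\theta_\chi$ ($\chi\in\ft^*$), with $[\theta_\chi,e^\nu]=\chi(\nu)e^\nu$. We write its elements
as $x=\sum_\nu e^\nu x_\nu(\theta)$ with $x_\nu\in\BC[\ft]$.

\begin{Def}
Let $\chi$ be a weight and $\gamma\in\BC$. An element $x$ of $\BD$ or $\CalD$ \emph{has the wall}
$(\chi,\gamma)$ if every $x_\nu$ is divisible by $\prod_{0\leq j<-\chi(\nu)}(\chi-\gamma-j)$.
\end{Def}

\noindent
The elements with a given wall form a subalgebra. Indeed, if $0\leq j<-\chi(\nu+\nu')$, then either
$j<-\chi(\nu')$ or $0\leq j+\chi(\nu')<-\chi(\nu)$.

\subsection{Quantized Coulomb branches}
Let $\CA(G,\bN)$ be the quantized Coulomb branch of~\cite{BFN1}, with $\hbar=1$ and the flavor parameters
specialized to arbitrary complex numbers. Set $\CA=\CA(G,0)$. We use the following facts
from~\cite[\S\S4--6]{BFN1}; see also~\cite[\S\S2--3]{Kl}. Our $u^\nu$ is their $r^{-\nu}$.
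\begin{enumerate}
\item[(C1)]
We have $P\subset\CA\subset\BD^W$. For a dominant $\eta\in\Lambda$, let $\CA_{\leq\eta}$ consist of those
$x\in\CA$ for which $x_\nu=0$ unless the dominant conjugate of $\nu$ is $\leq\eta$. Then
$\CA=\sum_\eta\CA_{\leq\eta}$. For a certain unit $c_\eta$ of $\CO$, the map $x\mapsto c_\eta x_\eta$
identifies $\CA_{\leq\eta}/\sum_{\eta'<\eta}\CA_{\leq\eta'}$ with $\BC[\ft]^{W_\eta}$.
\item[(C2)]
$\CA(G,\bN)$ is a subalgebra of $\CA$. For every weight $\xi$ of $\bN$, there is $\gamma\in\BC$ such that all its
elements have the wall $(-\xi,\gamma)$. It contains $u^\zeta$ whenever $\zeta\in\Lambda\cap\fz$ acts
trivially on $\bN$.
\end{enumerate}
By (C1), each $\CA_{\leq\eta}$ is a $P$-bimodule which is finitely generated as a right $P$-module.

\subsection{The Toda realization}
Fix a $W$-invariant quadratic form $q\in P$, positive definite on $\Lambda\otimes\mathbb R$.

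\begin{Thm}[\cite{Ko}, {\cite[Theorem 3]{BF}}]\label{thm:toda}
There is an algebra embedding $\tau\colon\CA\hookrightarrow\CalD$ such that
\begin{equation}\label{eq:triangular}
  \tau(p)\in p(\theta)+\sum_{\beta\in Q^+\setminus\{0\}}e^\beta\,\BC[\theta]\qquad\text{for all}\ p\in P\,,
\end{equation}
\begin{equation}\label{eq:H}
  H:=\tau(q)=q(\theta)-\frac14\sum_{j=1}^l q(\beta_j)\,e^{\beta_j}\,.
\end{equation}
\end{Thm}

\noindent
Namely, $\CA$ is the two-sided Whittaker reduction of the differential operators on the Langlands dual group,
with $P$ embedded through the Harish-Chandra isomorphism, and $\tau$ is the restriction to the big cell;
see~\cite[\S2]{FKPRW} and~\cite[\S1]{Gi}. We have made the usual shift by the half-sum of positive coroots,
and have fixed the nonzero coefficients of the potential in~\eqref{eq:H} by a translation of the torus.

\medskip\noindent
Although $\tau$ is far from explicit, it respects the walls we need:

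\begin{Prop}\label{prop:wall}
Let $\chi$ be a dominant weight with $\chi|_\fz\neq0$. If $x\in\CA$ has the wall $(\chi,\gamma)$, then so does
$\tau(x)$.
\end{Prop}

\begin{proof}
Call $v\in\ft$ \emph{generic} if $\sigma v-v\notin\Lambda$ for all $\sigma\in W\setminus\{1\}$. In this case all
elements of $\CO$ are regular at $v$, and the points of $v+\Lambda$ are generic and pairwise non-conjugate.
Fix such a $v$, and let $\fm_v\subset P$ be its maximal ideal.

\medskip\noindent$\bullet$
\emph{If $y\in\CA$ satisfies $y_\nu(v)=0$ for all $\nu$, then $y\in\CA\fm_v$.}

Choose a finite downward closed set $\Xi$ of dominant cocharacters with $y\in\sum_{\eta\in\Xi}\CA_{\leq\eta}$,
and a maximal $\eta\in\Xi$. As $y$ is $W$-invariant, $c_\eta y_\eta$ vanishes on $Wv$. The map $\ft\to\ft/W$
is unramified at $v$, so $c_\eta y_\eta\in\BC[\ft]\fm_v$. Averaging over $W_\eta$ gives
$c_\eta y_\eta\in\BC[\ft]^{W_\eta}\fm_v$. By (C1), subtracting an element of $\CA_{\leq\eta}\fm_v$ from $y$
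removes $\eta$ from $\Xi$. The claim follows by induction on $|\Xi|$.

\medskip\noindent$\bullet$
\emph{Action on Whittaker series.}

Let $\mathcal M$ be the $\CalD$-module of formal sums $\sum_{v'\in v+\Lambda}b_{v'}e^{v'}$ supported on finitely
many translates of $Q^+$, where $p(\theta)e^{v'}=p(v')e^{v'}$. Choose $p_0\in P$ taking distinct values on the
countable set $v+\Lambda$. By~\eqref{eq:triangular}, $\tau(p_0)$ is triangular on $\mathcal M$ with distinct
diagonal entries. Its eigenspace for $p_0(v')$ is therefore spanned by a unique series
$\Psi_{v'}=e^{v'}+\sum_{\beta\in Q^+\setminus\{0\}}b_\beta e^{v'+\beta}$. Since $P$ is commutative,
$\tau(p)\Psi_{v'}=p(v')\Psi_{v'}$ for all $p\in P$.

Let $S=\{\nu: x_\nu(v)\neq0\}$ and $p=\prod_{\nu\in S}(p_0-p_0(v+\nu))$. Then
$(px)_\nu(v)=p(v+\nu)x_\nu(v)=0$ for all $\nu$. Hence $px\in\CA\fm_v$, and $\tau(p)\tau(x)\Psi_v=0$.
This means that
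\begin{equation}\label{eq:span}
  \tau(x)\Psi_v\in\sum_{\nu:\ x_\nu(v)\neq0}\BC\,\Psi_{v+\nu}\,.
\end{equation}

\noindent$\bullet$
\emph{Conclusion.}

Assume now that $\chi(v)\in\gamma+\BN$. Let $\mathcal M^+\subset\mathcal M$ consist of the series all of whose
exponents $v'$ satisfy $\chi(v')\in\gamma+\BN$. For such $v'$ we have $\Psi_{v'}\in\mathcal M^+$, as $\chi$ is
dominant. By~\eqref{eq:span} at $v'$ and the wall of $x$, also $\tau(x)\Psi_{v'}\in\mathcal M^+$. Now $e^v$ is
an infinite linear combination of the $\Psi_{v+\beta}$ with $\beta\in Q^+$, and each coefficient of
$\tau(x)e^v$ involves only finitely many of its terms. Thus $\tau(x)e^v\in\mathcal M^+$.

So $\tau(x)_\nu$ vanishes at all generic points of the hyperplanes $\chi=\gamma+j$ with $0\leq j<-\chi(\nu)$.
The non-generic points of $\ft$ form a countable union of proper $\fz$-invariant affine subspaces. None of these
contains such a hyperplane, because $\chi|_\fz\neq0$. Hence $\tau(x)_\nu$ vanishes on the whole hyperplanes.
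\end{proof}

\section{Polynomial rings with prescribed square roots}\label{sec:ring}

\subsection{Lifting commuting derivations}
For a commutative $\BC$-algebra $R$ and a polynomial $F\in R[z_1,\ldots,z_d]$, define:
\[
  R\langle F\rangle=R[z_1,\ldots,z_d,\xi_1,\ldots,\xi_d]/(F,\,F'-1)\,,\qquad
  F'=\sum_i\xi_i\,\frac{\partial F}{\partial z_i}\,.
\]

\begin{Lem}\label{lem:lines}
Commuting derivations of $R$ lift to commuting derivations of $R\langle F\rangle$.
\end{Lem}

\begin{proof}
Call a lift $\tilde\partial$ of a derivation $\partial$ \emph{straight} if $\tilde\partial z_i=b\,\xi_i$ and
$\tilde\partial\xi_i=b'\xi_i$, with $b,b'\in R\langle F\rangle$ independent of $i$. These formulas respect the
two relations if and only if
\[
  F^\partial+b=0\,,\qquad
  (F')^\partial+b\sum_{i,j}\xi_i\xi_j\frac{\partial^2F}{\partial z_i\partial z_j}+b'=0\,,
\]
where the superscript means that $\partial$ is applied to the coefficients. So every derivation has exactly one
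straight lift. The commutator of two straight lifts is a straight lift of the commutator, and the straight lift
of $0$ is $0$.
\end{proof}

\begin{Rem}\label{rem:lines}
A point of $\operatorname{Spec}R\langle F\rangle$ is a point of the hypersurface $F=0$ together with a line
in $\BA^d$ crossing it transversally there. This scheme is \'etale over
$\operatorname{Spec}R\times\{\text{lines}\}$, and a straight lift differentiates while keeping the line fixed.
Marking a simple root is also the mechanism of the recent counterexample to the Jacobian conjecture,
see~\cite[Appendix]{vD}, although we do not use that result.
\end{Rem}

\subsection{The construction}
Let $(\kappa_{ji})_{i,j=1}^n$ be a matrix over $\BN$ with zero diagonal. Set
\begin{equation}\label{eq:M}
  I_k=\{i\leq k:\ \kappa_{ij}+\kappa_{ji}>0\ \text{for some}\ j>k\}\,,\qquad
  M=\sum_{k=0}^{n-1}(2|I_k|+5)\leq n(n+4)\,.
\end{equation}

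\begin{Prop}\label{prop:ring}
The polynomial ring $R$ in $M$ variables admits commuting derivations $\partial_1,\ldots,\partial_n$ and elements
$s_j,r_j$ $(1\leq j\leq n)$ such that
\[
  \partial_is_j=\delta_{ij}\,,\qquad r_j\ \text{is invertible modulo}\ s_j\,,\qquad
  r_j^2\equiv\prod_i s_i^{\kappa_{ji}}\pmod{s_j^2}\,.
\]
\end{Prop}

\noindent
The proof uses Broughton's polynomial $x+x^2y$~\cite{Br}, which has no critical points, and shears that avoid a
subset of codimension two, a device of Gromov and Winkelmann~\cite{Wi}.

\begin{proof}
Starting with $R_0=\BC$, we construct polynomial rings $R_k$ with elements $s_1,\ldots,s_k$ and commuting
derivations $\partial_1,\ldots,\partial_k$, such that $\partial_is_j=\delta_{ij}$ and:
\begin{enumerate}
\item[(a)] no two of the $s_i$ with $i\in I_k$ have a common zero;
\item[(b)] some coordinate system of $R_k$ contains distinct coordinates $v_i$ $(i\in I_k)$ such that
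$\partial s_i/\partial v_i$ does not vanish anywhere on $s_i=0$;
\item[(c)] for every $j\leq k$, the product $\prod_{i\leq k}s_i^{\kappa_{ji}}$ is the square of a unit modulo $s_j$.
\end{enumerate}

Given $R_k$, set $J=I_k\cup\{k+1\}$, which contains $I_{k+1}$. Adjoin a variable $v_{k+1}$, and write
$R_k[v_{k+1}]=\BC[\bx,\bv]$ with $\bv=(v_i)_{i\in J}$. Put
\[
  f=\prod_{i\in I_k}s_i\,,\qquad g=\prod_{i\leq k}s_i^{\kappa_{k+1,i}}\,,\qquad c=f+f^2v_{k+1}\,.
\]
Note that $c\neq0$ implies $f\neq0$, which implies $g\neq0$. Moreover, the $\bv$-gradient of $c$ vanishes nowhere.
Indeed, where $f\neq0$ we have $\partial c/\partial v_{k+1}=f^2\neq0$. Where $s_i=0$ with $i\in I_k$, we have
$\partial c/\partial v_i=\partial f/\partial v_i\neq0$ by (a) and (b).

Take further variables $s_{k+1},a,t$, and $\by=(y_i)_{i\in J}$. Set $\bv^\circ=\bv-a\by$,
$c^\circ=c(\bx,\bv^\circ)$, and
\[
  F_1=a^2-gc^2-s_{k+1}\,,\qquad F_2=1+c^\circ+(c^\circ)^2t-a\,.
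\]
View $F_1$ as a polynomial in $(a,v_{k+1})$ and $F_2$ as a polynomial in $(t,\by)$, and define
\[
  R_{k+1}=R_k[s_{k+1}]\langle F_1\rangle\langle F_2\rangle\,.
\]
Lemma~\ref{lem:lines}, applied twice to $\partial_1,\ldots,\partial_k$ and $\partial/\partial s_{k+1}$,
provides the derivations.

\medskip\noindent$\bullet$
\emph{$R_{k+1}$ is a polynomial ring.}

The ring $S=\BC[\bx,\bv,s_{k+1},a,t,\by]/(F_1,F_2)$ is freely generated by $\bx,\bv^\circ,t,\by$, since the
relations express $a$ and then $s_{k+1}$. At a point of $\operatorname{Spec}S$ with $a=0$, we have
$c=c^\circ\neq0$. Thus
\begin{equation}\label{eq:ac}
  a\ \text{and}\ c\ \text{have no common zero.}
\end{equation}
The gradients of $F_1$ and $F_2$ in their respective variables are the rows
\[
  \big(2a,\ -2gcf^2\big)\,,\qquad
  \Big((c^\circ)^2,\ -a(1+2c^\circ t)\,\frac{\partial c}{\partial\bv}(\bx,\bv^\circ)\Big)\,.
\]
The first vanishes nowhere on $\operatorname{Spec}S$ by~\eqref{eq:ac}. Neither does the second, since $c^\circ=0$
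forces $a=1$. By the Quillen--Suslin theorem, each of them is a row of an invertible matrix over $S$. Hence
$R_{k+1}$ is a polynomial ring over $S$ in $1+|J|$ variables. Altogether we have added
$(2+|J|)+(1+|J|)=2|I_k|+5$ variables.

\medskip\noindent$\bullet$
\emph{Properties (a)--(c) persist.}

For $i\in I_k$ we have $s_{k+1}\equiv a^2$ modulo $s_i$, and $a$ is a unit modulo $s_i$ by~\eqref{eq:ac}.
On $s_{k+1}=0$ we have $a^2=gc^2$. By~\eqref{eq:ac}, none of $a,c,f,g$ vanishes there, and $g\equiv(a/c)^2$
modulo $s_{k+1}$. This gives (a) and (c). For (b), take the $y_i$ as the new distinguished coordinates. In the
coordinates $\bx,\bv^\circ,t,\by$ the function $a$ does not depend on $\by$, so
\[
  \frac{\partial s_i}{\partial y_i}=a\,\frac{\partial s_i}{\partial v_i}\quad(i\in I_k)\,,\qquad
  \frac{\partial s_{k+1}}{\partial y_{k+1}}=-2agcf^2\,.
\]
These do not vanish on $s_i=0$ and on $s_{k+1}=0$, respectively.

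\medskip
Finally, let $R=R_n$. By (c), there are $r,r',b\in R$ with $r^2=\prod_is_i^{\kappa_{ji}}+bs_j$ and $2rr'\equiv1$
modulo $s_j$. Then $r_j=r-br's_j$ has the required properties.
\end{proof}

\section{Embeddings into Weyl algebras}\label{sec:embedding}

\subsection{The general result}
Let $\chi_{l+1},\ldots,\chi_n$ be dominant weights whose restrictions form a basis of $\fz^*$, and let
$\gamma_{l+1},\ldots,\gamma_n\in\BC$. Set
\[
  \rho_j=-\alpha_j\,,\quad\gamma_j=\tfrac12\qquad(j\leq l)\,,\qquad\qquad\rho_j=\chi_j\qquad(j>l)\,.
\]
The $\rho_j$ form a basis of $\ft^*$. Put $\kappa_{ji}=\rho_i(\beta_j)\in\BN$ if $j\leq l$ and $i\neq j$, and
$\kappa_{ji}=0$ otherwise. Let $M$ be given by~\eqref{eq:M}, computed for any ordering of the indices.

\begin{Thm}\label{thm:main}
The subalgebra of all $x\in\CA$ having the walls $(\chi_j,\gamma_j)$, $l<j\leq n$, embeds into $\sA_M$.
\end{Thm}

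\begin{proof}
Take $R,\partial_j,s_j,r_j$ from Proposition~\ref{prop:ring}. Let $L=R[(s_1\cdots s_n)^{-1}]$ and
$\varphi=\sum_{j\leq l}r_j/s_j$. The assignment
\begin{equation}\label{eq:pi}
  \pi(e^\nu)=\prod_j s_j^{\rho_j(\nu)}\,,\qquad
  \pi(\theta_{\rho_j})=s_j\partial_j+s_j\,\partial_j(\varphi)+\gamma_j
\end{equation}
defines an action of $\CalD$ on $L$ by differential operators. Indeed, it is the evident action, conjugated by the
formal factor $e^\varphi\prod_js_j^{\gamma_j}$. It is faithful because $\CalD$ is simple. A differential operator
on $L$ which preserves $R$ lies in $\sA_M$. So it suffices to show that $\pi\tau(x)$ preserves $R$ for every $x$
as in the theorem.

For $i\neq j$, the elements $s_i,s_j$ are coprime: a common prime factor would divide
$\partial_is_i\,\partial_js_j-\partial_is_j\,\partial_js_i=1$. Hence $R=\bigcap_jL_j$, where
$L_j=R[s_i^{-1}:i\neq j]$. We fix $j$, write $s=s_j$, and prove that $\pi\tau(x)$ preserves $L_j$.

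\medskip\noindent$\bullet$ \emph{Case $j>l$.}

Here $\varphi\in L_j$, so all $\pi(\theta_\chi)$ and $\nabla=\partial_j+\partial_j(\varphi)$ preserve $L_j$.
So does $\pi(e^\nu)$ if $\chi_j(\nu)\geq0$. If $\chi_j(\nu)=-d<0$, then by Proposition~\ref{prop:wall} the
operator $\pi(\tau(x)_\nu(\theta))$ has the left factor
\[
  \prod_{k=0}^{d-1}(s\nabla-k)=s^d\nabla^d\,,
\]
which cancels the pole of $\pi(e^\nu)$.

\medskip\noindent$\bullet$ \emph{Case $j\leq l$: the quadratic Hamiltonian.}

Call an operator \emph{tame} if it preserves $s^kL_j$ for every $k\in\BZ$. The elements of $L_j$ and all
$s_i\partial_i$ are tame. Write $\beta=\beta_j$, $r=r_j$, and $\psi=r/s$. Since
$\pi(e^\beta)=s^{-2}\prod_is_i^{\kappa_{ji}}$, we have
\begin{equation}\label{eq:psi}
  \psi^2-\pi(e^\beta)\in R\,.
\end{equation}
For $\chi=\sum_ib_i\rho_i\in\ft^*$, let $\delta_\chi=\sum_ib_is_i\partial_i$. Applying $\delta_\chi-\chi(\beta)$
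to~\eqref{eq:psi} gives $\psi\big(2\delta_\chi(\psi)-\chi(\beta)\psi\big)\in R$. The second factor lies in
$s^{-1}R$, and $r$ is invertible modulo $s^2$. Therefore
\[
  \delta_\chi(\psi)\in\tfrac12\chi(\beta)\psi+sR\,.
\]
Since $\varphi-\psi\in L_j$, it follows that $\pi(\theta_\chi)$ is tame if $\chi(\beta)=0$. As $\rho_j(\beta)=-2$, we
also get $\pi(\theta_{\rho_j})=s\nabla+\frac12-\psi$ with $\nabla\in\partial_j+L_j$. Squaring, we find:
\[
  \pi(\theta_{\rho_j}^2-e^\beta)
  =\big(s\nabla+\tfrac12\big)^2-2r\nabla-\big(\psi+s\,\partial_j(\psi)\big)+\big(\psi^2-\pi(e^\beta)\big)
  =-2r\partial_j+\text{tame}\,.
\]
Now $q-\frac14q(\beta)\rho_j^2$ is a polynomial in the linear forms vanishing on $\beta$, while
$\pi(e^{\beta_i})\in L_j$ for $i\neq j$. So~\eqref{eq:H} yields
\[
  \pi(H)=-\tfrac12q(\beta)\,r\,\partial_j+\text{tame}\,.
\]
Thus $\pi(H)$ preserves $L_j$. It also raises the order of every pole: for $k\geq1$, it maps
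$s^{-k}L_j\setminus s^{1-k}L_j$ into $s^{-k-1}L_j\setminus s^{-k}L_j$, since $r$ is invertible modulo $s$.
Consequently, for $h\in L$ and $K\in\BN$:
\begin{equation}\label{eq:criterion}
  \pi(H)^dh\in s^{-K}L_j\ \text{ for all }d\geq0\qquad\Longrightarrow\qquad h\in L_j\,.
\end{equation}

\noindent$\bullet$ \emph{Case $j\leq l$: all other operators.}

Every operator in $\pi(\CalD)$ maps $L_j$ into some $s^{-K}L_j$. For $p\in P$ and $h\in L_j$, we have
\[
  \pi(H)^d\,\pi\tau(p)h=\pi\tau(p)\,\pi(H)^dh\in\pi\tau(p)L_j\,.
\]
By~\eqref{eq:criterion}, $\pi\tau(P)$ preserves $L_j$. By (C1), there are $x_1,\ldots,x_m\in\CA$ with
$q^dx\in\sum_ix_iP$ for all $d$. Then $\pi(H)^d\,\pi\tau(x)h\in\sum_i\pi\tau(x_i)L_j$ for all $d$,
and~\eqref{eq:criterion} gives $\pi\tau(x)h\in L_j$.
\end{proof}

\begin{Rem}\label{rem:canonical}
By Remark~\ref{rem:lines}, $\operatorname{Spec}R$ is \'etale over the product of $\BA^n$ and several spaces of
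lines, and $\partial_j$ differentiates along $\BA^n$. So the embedding is a composition of the Toda transform,
an isogeny, the addition of $M-n$ spectator oscillators, an algebraic change of positions, and a gauge
transformation.
\end{Rem}

\subsection{Application to Coulomb branches}

\begin{Thm}\label{thm:coulomb}
For any $G$, $\bN$, and flavor parameters, the following are equivalent:
\begin{enumerate}
\item[(a)] $\CA(G,\bN)$ has a polynomial realization;
\item[(b)] all units of $\CA(G,\bN)$ are scalars;
\item[(c)] the connected center of $G$ acts on $\bN$ with a finite kernel.
\end{enumerate}
In this case $\CA(G,\bN)$ embeds into $\sA_{n(n+4)}$.
\end{Thm}

\begin{proof}
Clearly (a) implies (b). If (c) fails, some nonzero $\zeta\in\Lambda\cap\fz$ acts trivially on $\bN$. Then
$u^{\pm\zeta}\in\CA(G,\bN)$ by (C2), so (b) fails. If (c) holds, there are weights $\xi_{l+1},\ldots,\xi_n$ of $\bN$
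restricting to a basis of $\fz^*$. Replacing them by $W$-conjugates, we may assume that all $\chi_j=-\xi_j$ are
dominant. Now (C2) and Theorem~\ref{thm:main} give (a), with $M\leq n(n+4)$.
\end{proof}

\section{Lax matrices}\label{sec:lax}

\subsection{Truncated shifted Yangians}
Let $\fg$ be a simple Lie algebra with Cartan matrix $(c_{ij})$, symmetrizers $d_i>0$, simple coroots $h_i$, and
fundamental coweights $\omega_i$. Set $b_{ij}=-d_ic_{ij}=b_{ji}$, and orient the Dynkin diagram. Fix a dominant
coweight $\lambda=\sum_s\omega_{i_s}$, points $x_s\in\BC$, and a coweight $\mu$ such that
\[
  \lambda+\mu=\sum_ia_ih_i\,,\qquad a_i\in\BN\,,\qquad n=\sum_ia_i>0\,.
\]
Let $G=\prod_iGL_{a_i}$, with the standard coordinates $\epsilon_{i,k}$ on $\ft$ and the dual basis $\nu_{i,k}$ of
$\Lambda$. Put $w_{i,k}=d_i\epsilon_{i,k}$, $\su_{i,k}=u^{-\nu_{i,k}}$, and
\[
  Z_i(z)=\prod_{s:\,i_s=i}(z-x_s)\,,\quad \sW_i(z)=\prod_{k}(z-w_{i,k})\,,\quad
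  V_{ji}(z)=\prod_{p=1}^{-c_{ji}}\sW_j\big(z+\tfrac12b_{ij}-pd_j\big)\,.
\]
The \emph{truncated shifted Yangian} $Y^\lambda_{-\mu}$ is the image of the shifted Yangian $Y_{-\mu}(\fg)$ in $\BD$,
see~\cite[Appendix~B]{FT}. Explicitly, it is generated by the coefficients of the expansions at $z=\infty$ of
\begin{align*}
  \mathsf E_i(z)&=\frac1{d_i}\sum_k\frac{\prod_{j\to i}V_{ji}(w_{i,k})}{(z-w_{i,k})\,\sW'_i(w_{i,k})}\,\su_{i,k}^{-1}\,,
  \qquad\qquad
  \mathsf H_i(z)=\frac{Z_i(z)\prod_{j\neq i}V_{ji}(z)}{\sW_i(z)\,\sW_i(z-d_i)}\,,\\
  \mathsf F_i(z)&=-\sum_k\frac{Z_i(w_{i,k}+d_i)\prod_{j\leftarrow i}V_{ji}(w_{i,k}+d_i)}
  {(z-w_{i,k}-d_i)\,\sW'_i(w_{i,k})}\,\su_{i,k}\,.
\end{align*}

\begin{Thm}\label{thm:yangian}
The following are equivalent:
\begin{enumerate}
\item[(a)] $Y^\lambda_{-\mu}$ has a polynomial realization;
\item[(b)] all units of $Y^\lambda_{-\mu}$ are scalars;
\item[(c)] every connected component of the subdiagram $\Gamma=\{i:a_i>0\}$ has a node with $Z_i\neq1$.
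\end{enumerate}
In this case $Y^\lambda_{-\mu}$ embeds into $\sA_{15n}$.
\end{Thm}

\begin{proof}
Again (a) implies (b). Suppose that (c) fails for a component $C$. The series indexed by $C$ generate a truncated
shifted Yangian with $\lambda=0$. By~\cite{Wee} and~\cite[\S5]{NW}, it is the whole quantized Coulomb branch of
the unframed quiver $C$ with symmetrizers. It therefore contains $u^{\pm\zeta}$ for any nonzero $\zeta\in\Lambda$
proportional to $\sum_{i\in C}\sum_k\nu_{i,k}/d_i$, since all differences $w_{i,k}-w_{j,\ell}$ with $i,j\in C$
vanish on $\zeta$. So (b) fails.

Assume now (c). The coefficients of $\mathsf H_i(z)$ lie in $P$. Those of $\mathsf E_i(z),\mathsf F_i(z)$ are
minuscule monopole operators of the theory $(G,0)$ with polynomial dressings, so they lie in $\CA$
by~\cite[Appendix~A]{BFN2}. Thus $Y^\lambda_{-\mu}\subset\CA$. We exhibit the walls required in
Theorem~\ref{thm:main}; it is enough to check them on the generators.

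\medskip\noindent$\bullet$ \emph{Nodes.}
In each component of $\Gamma$, mark one node $i$ with $Z_i\neq1$, and choose a root $x_s$ of $Z_i$. Take
$\chi=\epsilon_{i,1}$ and $\gamma=x_s/d_i$. The only term with $\chi(\nu)<0$ is the term $k=1$ of $\mathsf F_i(z)$,
for which $\chi(\nu)=-1$. It has the wall $(\chi,\gamma)$, because
$Z_i(w_{i,1}+d_i)\su_{i,1}=\su_{i,1}Z_i(w_{i,1})$.

\medskip\noindent$\bullet$ \emph{Edges.}
For an edge $j\to i$ of $\Gamma$, let $d=\min(d_i,d_j)$, so that $d_i=-c_{ji}d$ and $d_j=-c_{ij}d$. Take
\[
  \chi=(w_{j,1}-w_{i,a_i})/d\,,\qquad\gamma=(d_i-\tfrac12b_{ij})/d\,.
\]
The only terms with $\chi(\nu)<0$ are the term $k=a_i$ of $\mathsf E_i(z)$, with $\chi(\nu)=c_{ji}$, and the term
$k=1$ of $\mathsf F_j(z)$, with $\chi(\nu)=c_{ij}$. Once the shift operator is moved to the left, $V_{ji}$ and $V_{ij}$
contribute, respectively, the factors
\[
  \prod_{p=0}^{-c_{ji}-1}\Big(\chi-\gamma-p\,\frac{d_j}d\Big)\,,\qquad
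  \prod_{p=0}^{-c_{ij}-1}\Big(\chi-\gamma-p\,\frac{d_i}d\Big)\,.
\]
If $-c_{ji}>1$ then $d_j=d$, and if $-c_{ij}>1$ then $d_i=d$. So both terms have the wall $(\chi,\gamma)$.

\medskip
All these $\chi$ are dominant weights. On $\fz$ we have $w_{i,k}=\zeta_i$ for coordinates $\zeta_i$ $(i\in\Gamma)$,
and the $\chi$ restrict to nonzero multiples of $\zeta_i$ for the marked nodes and of $\zeta_j-\zeta_i$ for the
edges. Since $\Gamma$ is a forest, these form a basis of $\fz^*$. Theorem~\ref{thm:main} gives (a).

\medskip\noindent$\bullet$ \emph{The bound.}
The matrix $\kappa$ links a simple root of $GL_{a_i}$ only to the adjacent simple roots of the same factor and to the
weights $\chi$ involving the node $i$. Order the nodes along a longest path of the Dynkin diagram, inserting the
remaining node, if any, right after the trivalent one. For each node $i$ in turn, list the weights $\chi$ involving
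$i$ that are not yet listed, and then the simple roots of $GL_{a_i}$ in their natural order. At the node $i$, the set
$I_k$ contains at most one root and at most one weight of a marked node. Its other elements are weights of edges
joining a node $\leq i$ to a node $\geq i$, and there are at most three such edges. So $|I_k|\leq5$,
and~\eqref{eq:M} gives $M\leq15n$.
\end{proof}

\subsection{Polynomial forms}
Let $\fg$ be classical and $\mu$ dominant. Let $\sT_D(z)$ be the Lax matrix of~\cite{FPT,FT} for the divisor
$D=\sum_s\omega_{i_s}[x_s]+\mu[\infty]$. We omit the multiples of the extra coweight $\varpi_0$ used there, which
do not affect $\sT_D(z)$. By the RTT realization proved in those papers, the coefficients of the entries of $\sT_D(z)$
generate $Y^\lambda_{-\mu}$. A \emph{polynomial form} of $\sT_D(z)$ is its image under a polynomial realization of
this algebra. It solves the same RTT relation, and its entries lie in $\sA_M[z]$.

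\begin{Cor}\label{cor:lax}
The Lax matrix $\sT_D(z)$ has a polynomial form if and only if $\lambda\neq0$.
\end{Cor}

\begin{proof}
The coweight $\lambda+\mu$ is dominant and nonzero, so all $a_i$ are positive. Hence $\Gamma$ is connected, and
condition (c) of Theorem~\ref{thm:yangian} reads $\lambda\neq0$.
\end{proof}

\subsection{Examples}\

\medskip\noindent$\bullet$ \emph{Example 1:} $G=PGL_2$ and $\bN=0$.
No square root is needed, and the proof of Theorem~\ref{thm:main} works with $R=\BC[s]$ and $r=1$.
For $q(\beta)=4$, formula~\eqref{eq:pi} gives
\[
  \pi(H)=\big(s\partial+\tfrac12-s^{-1}\big)^2-s^{-2}=\big(s\partial+\tfrac12\big)^2-2\partial\,.
\]

\noindent$\bullet$ \emph{Example 2:} $\lambda=\omega_i$ and $\mu=-w_0\omega_i$.
These are the divisors proposed for the $Q$-operators in~\cite[Tables~1--3]{FT}. By Corollary~\ref{cor:lax}, their Lax
matrices have polynomial forms at every node $i$.

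\medskip\noindent$\bullet$ \emph{Example 3:} $\fg$ of type $E_8$, $F_4$, or $G_2$, with $\mu=0$ and any $\lambda\neq0$.
Combine Theorem~\ref{thm:yangian} with the RTT presentation of $Y(\fg)$ attached to a nontrivial finite-dimensional
module~\cite{Wen}. This gives solutions of the RTT relation with entries in $\sA_{15n}[[z^{-1}]]$, whose coefficients
generate a copy of $Y^\lambda_0$.

\subsection{Birational transformations}
The classical limit of $Y^\lambda_{-\mu}$ is the generalized affine Grassmannian slice
$X=\overline{\mathcal W}{}^\lambda_{-\mu}$, a normal affine Poisson variety of dimension $2n$~\cite{BFN2,NW}.
A birational canonical transformation making all functions on $X$ polynomial is the same as a birational Poisson
morphism to $X$ from the standard symplectic $\BA^{2n}$.

\begin{Thm}\label{thm:birational}
Let $\lambda$ be fundamental and $\mu$ dominant. A birational Poisson morphism $\BA^{2n}\to X$ exists if and only
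if $\lambda$ is minuscule and $-\mu=w_0\lambda$.
\end{Thm}

\begin{proof}
In the minuscule case with $-\mu=w_0\lambda$, we have $X\simeq T^*\BA^n$ by~\cite{KP}. We prove the converse.

\medskip\noindent$\bullet$ \emph{The divisor class group of $X$ is torsion.}

We use the standard description of the flat map $X\to\ft/W$ in codimension one, see~\cite[\S5]{BFN1},
\cite[\S\S2--4]{NW}, and~\cite[\S2]{Web}. Let $\chi$ run over the weights from the proof of
Theorem~\ref{thm:yangian}; they are primitive. Let $\ft^\circ$ be the complement of the root hyperplanes and of the
$W$-translates of all $\ker\chi$. Over $\ft^\circ/W$, the variety $X$ is
$(\ft^\circ\times\operatorname{Spec}\BC[\Lambda])/W$. As a finite quotient of a factorial variety, it has a torsion
class group. It remains to treat the components of the complement.

Over the image of a root hyperplane, the general fiber is a regular centralizer in the product of $GL_2$ and a torus.
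It is irreducible, so there is a single divisor, and a multiple of it is principal. Near a general point of $\ker\chi$,
the local model is the spectrum of $\bigoplus_\nu u^\nu\chi^{\max(0,-\chi(\nu))}\BC[\ft]$. It gives two divisors
$D^\pm_\chi$ with principal sum, along which $u^\nu$ has orders $\chi(\nu)$ and $0$. For $\zeta\in\Lambda\cap\fz$,
the rational function $u^\zeta$ on $X$ shows that $\sum_\chi\chi(\zeta)D^+_\chi$ is torsion. The $\chi$ restrict to a
basis of $\fz^*$, so every $D^\pm_\chi$ is torsion.

\medskip\noindent$\bullet$ \emph{A birational Poisson morphism $\phi\colon\BA^{2n}\to X$ is an isomorphism.}

Since $\lambda$ is fundamental, $X$ has terminal symplectic singularities~\cite[Theorems~4.7,~4.11]{Z}.
On $U=\phi^{-1}(X^{\mathrm{reg}})$ the map $\phi$ is symplectic, hence \'etale, hence an open immersion. It pulls the
volume form back to a nowhere vanishing form on $\BA^{2n}$. A divisor in $\BA^{2n}\setminus U$ would thus be
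exceptional with discrepancy $0$, which is impossible. So the regular functions on $U$ are the polynomials.

If $X\setminus\phi(U)$ contained a divisor, a positive multiple of it would be principal, giving a non-constant unit on
$U$. Therefore $X\setminus\phi(U)$ has codimension at least two, and $\BC[X]=\BC[\BA^{2n}]$ by normality.

\medskip
So $X$ is a single symplectic leaf. The leaves of $X$ are indexed by the dominant coweights $\lambda'$ with
$-\mu\leq\lambda'\leq\lambda$~\cite{MW}, and the first inequality is automatic here. Hence $\lambda$ is minuscule.
Moreover, $X$ has Euler characteristic $1$, so the Cartan torus of $\fg$ has a fixed point on it. By~\cite[\S2]{Kr},
$-\mu$ is then a weight of the irreducible representation of the Langlands dual of $\fg$ with highest weight $\lambda$.
Being antidominant, it equals $w_0\lambda$.
\end{proof}

\begin{Rem}
This agrees with the polynomial Lax matrix of type $C$ with $\lambda=\omega_1$ in~\cite[\S3.3]{FT}. The transformation
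used there involves $e^{q_r/2}$, so it is not birational.
\end{Rem}

\section{Further directions}\label{sec:further}

\subsection{The number of oscillators}
A comparison of Gelfand--Kirillov dimensions gives $M\geq n$, so Theorem~\ref{thm:yangian} is optimal up to a constant
factor. We do not know whether $M=n$ can always be reached by a non-birational transformation.

\subsection{Traces and $Q$-operators}
A twisted Fock space trace requires oscillators of nonzero weights for the Cartan subalgebra of $\fg$.
The ring of Proposition~\ref{prop:ring} comes with no such grading. Whether the matrices of Example~2 admit graded
polynomial forms at every node is not decided by our results.

\begin{thebibliography}{BFLMS}

\bibitem[BFLMS]{BFLMS} V.~Bazhanov, R.~Frassek, T.~{\L}ukowski, C.~Meneghelli, M.~Staudacher,
\emph{Baxter $Q$-operators and representations of Yangians}, arXiv:1010.3699.

\bibitem[BF]{BF} R.~Bezrukavnikov, M.~Finkelberg,
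\emph{Equivariant Satake category and Kostant--Whittaker reduction}, Mosc. Math. J. \textbf{8} (2008).

\bibitem[BFN1]{BFN1} A.~Braverman, M.~Finkelberg, H.~Nakajima,
\emph{Towards a mathematical definition of Coulomb branches of $3$-dimensional $\mathcal N=4$ gauge theories, II},
arXiv:1601.03586.

\bibitem[BFN2]{BFN2} A.~Braverman, M.~Finkelberg, H.~Nakajima,
\emph{Coulomb branches of $3d$ $\mathcal N=4$ quiver gauge theories and slices in the affine Grassmannian},
arXiv:1604.03625.

\bibitem[Br]{Br} S.~Broughton,
\emph{Milnor numbers and the topology of polynomial hypersurfaces}, Invent. Math. \textbf{92} (1988).

\bibitem[BN]{BN} D.~Butson, S.~Nair,
\emph{Inverse Hamiltonian reduction in type $A$ and generalized slices in the affine Grassmannian}, arXiv:2503.19882.

\bibitem[Co]{Co} N.~Conze,
\emph{Alg\`ebres d'op\'erateurs diff\'erentiels et quotients des alg\`ebres enveloppantes},
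Bull. Soc. Math. France \textbf{102} (1974).

\bibitem[CGY]{CGY} K.~Costello, D.~Gaiotto, J.~Yagi, \emph{$Q$-operators are 't Hooft lines}, arXiv:2103.01835.

\bibitem[vD]{vD} R.~van Dobben de Bruyn,
\emph{Divisors in projective bundles over the projective line whose complement is affine space}, arXiv:2608.27341.

\bibitem[FKPRW]{FKPRW} M.~Finkelberg, J.~Kamnitzer, K.~Pham, L.~Rybnikov, A.~Weekes,
\emph{Comultiplication for shifted Yangians and quantum open Toda lattice}, arXiv:1608.03331.

\bibitem[F]{F} R.~Frassek,
\emph{Oscillator realisations associated to the $D$-type Yangian}, arXiv:2001.06825.

\bibitem[FPT]{FPT} R.~Frassek, V.~Pestun, A.~Tsymbaliuk,
\emph{Lax matrices from antidominantly shifted Yangians and quantum affine algebras: $A$-type},
Adv. Math. \textbf{401} (2022).

\bibitem[FT]{FT} R.~Frassek, A.~Tsymbaliuk,
\emph{Rational Lax matrices from antidominantly shifted extended Yangians: $BCD$ types},
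Comm. Math. Phys. \textbf{392} (2022).

\bibitem[GKLO]{GKLO} A.~Gerasimov, S.~Kharchev, D.~Lebedev, S.~Oblezin,
\emph{On a class of representations of the Yangian and moduli space of monopoles},
Comm. Math. Phys. \textbf{260} (2005).

\bibitem[Gi]{Gi} V.~Ginzburg, \emph{Nil Hecke algebras and Whittaker $D$-modules}, arXiv:1706.06751.

\bibitem[KPW]{KPW} J.~Kamnitzer, K.~Pham, A.~Weekes,
\emph{Hamiltonian reduction for affine Grassmannian slices and truncated shifted Yangians}, arXiv:2009.11791.

\bibitem[Kl]{Kl} D.~Klyuev, \emph{Residue construction of quantized Coulomb branches}, arXiv:2608.01379.

\bibitem[Ko]{Ko} B.~Kostant, \emph{Quantization and representation theory},
London Math. Soc. Lecture Note Ser. \textbf{34} (1979).

\bibitem[Kr]{Kr} V.~Krylov,
\emph{Integrable crystals and restriction to Levi via generalized slices in the affine Grassmannian}, arXiv:1709.00391.

\bibitem[KP]{KP} V.~Krylov, I.~Perunov,
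\emph{Almost dominant generalized slices and convolution diagrams over them}, Adv. Math. \textbf{392} (2021).

\bibitem[MW]{MW} D.~Muthiah, A.~Weekes,
\emph{Symplectic leaves for generalized affine Grassmannian slices}, arXiv:1902.09771.

\bibitem[NW]{NW} H.~Nakajima, A.~Weekes,
\emph{Coulomb branches of quiver gauge theories with symmetrizers}, arXiv:1907.06552.

\bibitem[Web]{Web} B.~Webster, \emph{On the geometry of Coulomb branches}, arXiv:2607.15177.

\bibitem[Wee]{Wee} A.~Weekes, \emph{Generators for Coulomb branches of quiver gauge theories}, arXiv:1903.07734.

\bibitem[Wen]{Wen} C.~Wendlandt,
\emph{The $R$-matrix presentation for the Yangian of a simple Lie algebra}, Comm. Math. Phys. \textbf{363} (2018).

\bibitem[Wi]{Wi} J.~Winkelmann,
\emph{On automorphisms of complements of analytic subsets in $\BC^n$}, Math. Z. \textbf{204} (1990).

\bibitem[Z]{Z} Y.~Zhou,
\emph{Note on some properties of generalized affine Grassmannian slices}, arXiv:2011.04109.

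\end{thebibliography}
\end{document}
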